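\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\pf}[1]{\noindent{\bf #1.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{The critical coupling exponents in the Koml\'os, Major and Tusn\'ady approximation for random iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuny, Dedecker and Merlev\`ede proved that the partial sums of a function of random iterates with a moment of order $p>2$ stay almost surely within $o(n^{1/p})$ of a Brownian motion. They assumed that the conditional second moments are bounded and that a uniform coupling coefficient is $O(n^{-q})$ with $q>(p-1)/2$. We remove the first assumption and find the exact range of $q$. In any dimension, the approximation holds for $q>1-1/p$, and for $q>p/(p+2)$ when the asymptotic covariance is invertible. Both statements fail at the boundary, even for bounded variables. We also find the critical exponent when the coupling coefficient is measured in $\LL^r$, for every $r\in[1,\infty]$. We give applications to contracting iterated random functions and to nonlinear functions of linear processes.
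\end{abstract}

\section{Introduction}

The aim of this paper is to find how fast a chain of random iterates must forget its starting point for the Koml\'os--Major--Tusn\'ady approximation to hold. A simple example shows where the question stands.

Let $(\varepsilon_n)_{n\ge1}$ be iid and uniform on $\{0,1\}$, let $W_0$ be an independent uniform variable on $[0,1]$, and put $W_n=(W_{n-1}+\varepsilon_n)/2$. Let $X_n=f(W_n)$, where $f$ is centered and has a modulus of continuity of order $|\log t|^{-q}$. If $X_n^*$ is built from the same innovations and from another starting point, then $|X_n-X_n^*|=O(n^{-q})$. Given $p>2$, we ask for which $q$ there is a Brownian motion $B$ such that
\begin{equation}\label{intro}
X_1+\cdots+X_n-\sigma B_n=o(n^{1/p})\quad\text{a.s.}
\end{equation}
This is the rate obtained by Koml\'os, Major and Tusn\'ady \cite{KMT,Ma} for iid variables in $\LL^p$. It was extended to functions of iid sequences by Berkes, Liu and Wu \cite{BLW}.

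Cuny, Dedecker and Merlev\`ede \cite{CDM} adapted the method of \cite{BLW} to random iterates. Their Theorem 1 gives \eqref{intro} for $q>(p-1)/2$. Besides a moment of order $p$, it needs only bounded conditional second moments and a bound on the \emph{mean} of $|X_n-X_n^*|$ that is uniform in the two starting points. Their Theorem 2 uses the average of this mean over the starting points. In \cite{CDM2} the same authors work with $\|X_n-X_n^*\|_p$, and require
\[
q>q_0(p):=\frac{(p-2)\sqrt{p^2+12p+4}+p^2+4p-4}{8p}\,.
\]
Recently Li and Wu \cite{LW} proved \eqref{intro}, in any dimension, under the condition $\sum_j|j|^{1/2-1/p}\delta_{j,p}<\infty$ on the functional dependence measure. They also showed that $1/2-1/p$ is the critical exponent for that measure. In our example, the bound $\delta_{j,p}=O(j^{-q})$ leads to $q>3/2-1/p$. For $p=4$, these three thresholds are $3/2$, about $1.39$, and $5/4$.

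We shall see that $q>1-1/p$ is enough, and that $q>p/(p+2)$ is enough if $\sigma>0$. For $p=4$ this gives $3/4$ and $2/3$. These results hold for all random iterates, with the coefficient of \cite[Theorem 1]{CDM} and without any assumption on conditional moments. In that generality both exponents are exact. We also treat the $\LL^r$-norms of the same conditional mean, which interpolate between the two coefficients of \cite{CDM}.

The exponent $p/(p+2)$ arises as follows. Suppose that the sums have been coupled with Brownian paths on consecutive blocks of length $\ell$, with an error $\lambda$ on each block. Each error can be cancelled by adding a linear drift to the next Brownian path, at a cost $\lambda^2/\ell$ in relative entropy. For $\lambda=n^{1/p}$, the total cost $n\lambda^2/\ell^2$ is small as soon as $\ell$ is a little larger than $n^{1/2+1/p}$. The memory of the chain produces an error $\ell^{1-q}$ on such a block, and this is below $n^{1/p}$ when $q>p/(p+2)$. For finite $r$ the chain also visits exceptional states, which it forgets slowly. We then stop the coupling and continue with shorter blocks.

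Several ideas have close antecedents. Li and Wu \cite{LW} found that an invertible covariance lowers the critical exponent for causal \emph{linear} processes, and that under their $\LL^p$ condition it does not do so for nonlinear ones. Their main proof merges a fixed number of blocks at a time, using Gaussian smoothing. Our Propositions \ref{concat} and \ref{uniform} rest on the same principle, and our counterexamples, like theirs, use quadratic statistics and rare bursts. Couplings that improve when the summands are nearly Gaussian appear in G\"otze and Zaitsev \cite{GZ}. The proof of Proposition \ref{concat} combines the dyadic scheme of \cite{KMT}, an exchangeable pair argument in the manner of Bonis \cite{Bo}, and a transport inequality of Peyre \cite{Pe} and Ledoux \cite{Le}.

Throughout, $a\ll b$ stands for $a\le Cb$, with $C$ independent of the time and scale parameters. We write $|\cdot|$ for the Euclidean norm and for the associated operator norm.

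\section{Main results}

Let $(\varepsilon_n)_{n\ge1}$ be iid, and let $F$ and $h$ be measurable maps, with $h$ taking values in $\R^d$. Put
\begin{equation}\label{model}
W_n=F(\varepsilon_n,W_{n-1}),\qquad X_n=h(\varepsilon_n,W_{n-1}),\qquad S_n=X_1+\cdots+X_n .
\end{equation}
We assume that the chain has a stationary law $\nu$, and that $W_0$ has law $\nu$ and is independent of the innovations. Let $(W_n^*,X_n^*)$ be built from the same innovations and from a starting point $W_0^*$ of law $\nu$, independent of $(W_0,(\varepsilon_n))$. For $r\in[1,\infty]$ define
\[
\delta_r(n)=\big\|\,\E\big(|X_n-X_n^*|\ \big|\ W_0,W_0^*\big)\big\|_r\,.
\]
Theorems 1 and 2 of \cite{CDM} are based on $\delta_\infty$ and $\delta_1$ respectively. Clearly $\delta_r(n)$ is non-decreasing in $r$, and $\delta_r(n)\le\|X_n-X_n^*\|_r$.

Let $p>2$. If $X_1\in\LL^p$ and $\delta_p(n)\ll n^{-q}$ for some $q>1/2$, then $\Sigma=\lim n^{-1}\Cov(S_n)$ exists (Lemma \ref{cov}). We study the following property: on an extension of the probability space, there is a standard $d$-dimensional Brownian motion $B$ such that
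\begin{equation}\label{SA}
S_n-n\E(X_1)-\Sigma^{1/2}B_n=o(n^{1/p})\quad\text{a.s.}
\end{equation}
For $r\in[p,\infty]$ put
\[
q(r)=\frac12+\frac{p-2}{2\min(r,p+2)}\,.
\]
Thus $q(p)=1-1/p$, and $q(r)=p/(p+2)$ for $p+2\le r\le\infty$.

\begin{Theorem}\label{th1}
Let $p>2$, $r\in[p,\infty]$ and $X_1\in\LL^p$. Assume that $\delta_r(n)\ll n^{-q}$ for some $q>q(r)$, and that $\Sigma$ is invertible. Then \eqref{SA} holds.
\end{Theorem}

\begin{Theorem}\label{th2}
Let $p>2$ and $X_1\in\LL^p$. Assume that $\delta_p(n)\ll n^{-q}$ for some $q>1-1/p$. Then \eqref{SA} holds, whatever the rank of $\Sigma$.
\end{Theorem}

If $r<p<s$, H\"older's inequality gives $\delta_p(n)\le\delta_r(n)^t(2\|X_1\|_s)^{1-t}$ with $t=\frac{r(s-p)}{p(s-r)}$. This covers the remaining values of $r$.

\begin{corollary}\label{small}
Let $p>2$, $1\le r<p<s\le\infty$ and $X_1\in\LL^s$. Then \eqref{SA} holds if $\delta_r(n)\ll n^{-q}$ with
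\[
q>q(r,s):=\frac{(p-1)(s-r)}{r(s-p)}\,,\qquad\text{where } q(r,\infty):=\frac{p-1}{r}\,.
\]
\end{corollary}

None of these exponents can be lowered.

\begin{Proposition}\label{sharp}
Let $p>2$. In each of the following cases there is a real-valued sequence of the form \eqref{model} which has the stated properties and for which \eqref{SA} fails.
\begin{itemize}
\item[(a)] $X_1$ is bounded, $\Sigma\ge1$ and $\delta_\infty(n)\ll n^{-p/(p+2)}$.
\item[(b)] $X_1$ is bounded, $\Sigma=0$ and $\delta_\infty(n)\ll n^{-(1-1/p)}$.
\item[(c)] $X_1$ is bounded, $\Sigma\ge1$ and $\delta_r(n)\ll n^{-q}$, for any given $r\in[p,p+2)$ and $q<q(r)$. If $r=p$, one may take $q=q(p)$.
\item[(d)] $X_1\in\LL^s$, $\Sigma\ge1$ and $\delta_r(n)\ll n^{-q}$, for any given $1\le r<p<s\le\infty$ and $q<q(r,s)$.
\end{itemize}
\end{Proposition}

\begin{remark}\rm
Since $1-1/p<\min((p-1)/2,q_0(p))$ for every $p>2$, Theorem \ref{th2} contains \cite[Theorem 1]{CDM} and the theorem of \cite{CDM2} on random iterates.

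Suppose that $X_1$ is bounded and $\delta_\infty(n)\ll n^{-q}$. Then \cite[Theorem 1]{CDM} gives the rate $o(n^\gamma)$ for $\gamma>1/(2q+1)$. We obtain every $\gamma>0$ as soon as $q\ge1$. For $1/2<q<1$, the rate $o(n^\gamma)$ holds over the whole class if and only if $\gamma>1-q$. It holds over the subclass with invertible $\Sigma$ if and only if $\gamma>(1-q)/(2q)$.
\end{remark}

\begin{remark}\rm
We do not decide the boundary case $q=q(r)$ when $p<r<p+2$, nor the case $q=q(r,s)$, and we consider only power rates of decay. The series conditions of \cite[Theorem 2]{CDM} and of \cite{LW} are not consequences of our results.
\end{remark}

\section{Applications and examples}

\subsection{Contracting iterated random functions}

Let $\rho$ be a measurable distance on the state space. Assume that, for some $\tau\in(0,1)$,
\begin{equation}\label{contr}
\E\rho(W_n,W_n^*)\ll\tau^n\qquad\text{and}\qquad\E|h(\varepsilon_1,x)-h(\varepsilon_1,y)|\le\omega(\rho(x,y)),
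\end{equation}
where $\omega$ is bounded and non-decreasing, and $\omega(t)\ll|\log t|^{-q}$ near $0$.

\begin{corollary}
Assume \eqref{contr} and $X_1\in\LL^p$. Then \eqref{SA} holds if $q>1-1/p$, and also if $q>p/(p+2)$ and $\Sigma$ is invertible.
\end{corollary}

\pf{Proof} With $r=p+2$ we have
\[
\delta_r(n+1)\le\|\omega(\rho(W_n,W_n^*))\|_r\ll\omega(\tau^{n/2})+\tau^{n/(2r)}\ll n^{-q},
\]
so Theorems \ref{th1} and \ref{th2} apply. \fin

For bounded $h$, the corresponding results of \cite[Section 3.2]{CDM} need $q>p-1$, or $q>(p-1)/2$ if the contraction is uniform in the starting points.

\subsection{Lipschitz functions of linear processes}

Let $X_n=f(\sum_{i\ge0}A_i\varepsilon_{n-i})$, where $f$ is Lipschitz, the $\varepsilon_i$ are iid centered vectors, and the matrices $A_i$ satisfy $|A_i|\ll(1+i)^{-1-\chi}$. Here and in the next subsection, the state is the whole past $W_n=(\varepsilon_n,\varepsilon_{n-1},\dots)$. If $\varepsilon_0\in\LL^r$ with $2\le r<\infty$, Burkholder's inequality gives $\delta_r(n)\ll n^{-1/2-\chi}$. Theorem \ref{th1} yields the following.

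\begin{corollary}
If $\varepsilon_0\in\LL^{p+2}$, $\Sigma$ is invertible and $\chi>\frac{p-2}{2(p+2)}$, then \eqref{SA} holds.
\end{corollary}

Under a moment of order $p$, Li and Wu \cite{LW} obtain this threshold for linear $f$, where it is sharp, and the threshold $\frac{p-2}{2p}$ for Lipschitz $f$. So two more moments bring all Lipschitz functions down to the linear threshold.

\subsection{Counterexamples: proof of Proposition \ref{sharp}}

Let $(\varepsilon_n)_{n\in\mathbb Z}$ be iid symmetric signs. For (a) and (b), choose odd integers $L_j$ with $L_{j+1}\ge2^{L_j}$, and put
\[
a_j=L_j^{-q},\qquad s_n^j=\operatorname{sgn}(\varepsilon_{n-1}+\cdots+\varepsilon_{n-L_j}).
\]
If $L=L_j$ and $n-L\le i<n$, then $\E(\varepsilon_is_n^j)=L^{-1}\E|\varepsilon_1+\cdots+\varepsilon_L|\ge(2L)^{-1/2}$. Hence
\begin{equation}\label{corr}
\E\big((\varepsilon_1+\cdots+\varepsilon_L)(s^j_{L+1}+\cdots+s^j_{2L})\big)\ge L^{3/2}/3 .
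\end{equation}

\pf{Proof of (a)} Let $q=p/(p+2)$ and $X_n=\varepsilon_n+\sum_ja_js_n^j$. Then $\delta_\infty(n)\le2\sum_{L_j\ge n}a_j\ll n^{-q}$. All the summands are centered non-decreasing functions of the signs. By Harris's inequality their covariances are non-negative, so that $\Sigma=\sigma^2\ge1$.

Put $L=L_j$, $m=\lceil L^{2q-1}\rceil$ and $n=(m+1)L$. Both $n^{1/p}$ and $\sqrt{L/m}$ are of order $L^{1-q}$. Let $S'$ be the sums obtained by dropping the terms $a_is^i$ with $i>j$. Then $\max_{k\le n}|S_k-S_k'|\to0$ as $j\to\infty$. For a sequence $y$ put
\[
\Delta_k(y)=y_{kL}-y_{(k-1)L},\qquad Q(y)=\frac1{L\sqrt m}\sum_{k=1}^m\Delta_k(y)\Delta_{k+1}(y).
\]
Suppose that \eqref{SA} holds. Then $e=\max_{k\le n}|S_k'-\sigma B_k|$ is $o_\P(\sqrt{L/m})$, and therefore
\begin{equation}\label{Qdiff}
|Q(S')-Q(\sigma B)|\le\frac{4}{L\sqrt m}\Big(e\sum_{k=1}^{m+1}|\Delta_k(\sigma B)|+me^2\Big)\to0\quad\text{in probability.}
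\end{equation}
The variable $Q(\sigma B)$ is centered, with variance $\sigma^4$. Splitting the sums of the $s^i_k$ into residue classes modulo $L_i$ gives
\[
\|\Delta_1(S')\|_4\ll\sqrt L\Big(1+\sum_{i\le j}a_i\sqrt{L_i}\Big)\ll\sqrt L .
\]
The terms of $Q(S')$ are $2$-dependent, so the variance of $Q(S')$ is bounded too. Thus \eqref{Qdiff} implies $\E Q(S')\to0$. But Harris's inequality and \eqref{corr} give $\E Q(S')\ge a_j\sqrt{mL}/3\ge1/3$, a contradiction. \fin

\pf{Proof of (b)} Let $q=1-1/p$ and $X_n=\sum_ja_j(s_n^j-s^j_{n-L_j})$. Again $\delta_\infty(n)\ll n^{-q}$. Moreover $|S_n|\le2\sum_ja_j\min(n,L_j)\ll n^{1/p}$, so $\Sigma=0$.

Take $L=L_j$ and $n=2L$. The indices $i\ne j$ contribute $o(n^{1/p})$ to $S_n$, uniformly. The index $j$ contributes $a_j(V'-V)$, where $V'=s^j_{L+1}+\cdots+s^j_{2L}$ and $V=s^j_{1-L}+\cdots+s^j_0$ are independent and centered. By \eqref{corr}, $\|V'\|_2\ge L/3$. So $S_n/n^{1/p}$ is bounded and does not tend to $0$ in $\LL^2$. Hence it does not tend to $0$ almost surely. \fin

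\pf{Proof of (c) and (d)} Let $\alpha>-1/2$, $L_j=2^j$, $a_j=L_j^\alpha$ and $n_j=\lceil(a_jL_j)^p\rceil$. Enlarge the innovations by independent Bernoulli variables $\zeta_n^j$ of mean $1/n_j$. Put
\[
I_n^j=\max_{0\le i<L_j}\zeta^j_{n-i},\qquad X_n=\varepsilon_n+\sum_{j\ge1}a_j(I_n^j-\E I_n^j).
\]
For $t\in[1,\infty]$ we have $\|a_jI_n^j\|_t\le L_j^{-e(t)}$, where $e(t)=(p(1+\alpha)-1)/t-\alpha$. So, if $e(t)>0$, then $X_1\in\LL^t$ and $\delta_t(n)\ll n^{-e(t)}$. The components are independent, and the $j$th one contributes at most $2m(a_jL_j)^{2-p}$ to the variance of $S_m$. Hence $1\le\Sigma<\infty$.

With probability at least $1/2$, there is a $k\in[1,n_j]$ with $\zeta_k^j=1$. Take the first such $k$. Over the window $[k,k+L_j)$, the $j$th component sums to $(1-o(1))a_jL_j$. The other components are independent of $k$ and sum to $O_\P(\sqrt{L_j})$. The largest increment of $B$ over an integer window of length $L_j$ in $[0,2n_j]$ is $O_\P(\sqrt{L_j\log n_j})=o_\P(a_jL_j)$. Since $a_jL_j\sim n_j^{1/p}$, \eqref{SA} fails.

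For (c), note that $e(p)=1-1/p$, that $X_1$ is bounded if $\alpha<0$, and that $e(r)\to q(r)$ as $\alpha\downarrow-1/2$. For (d), let $\alpha\uparrow(p-1)/(s-p)$. Then $e(s)>0$ and $e(r)\to q(r,s)$. \fin

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

A \emph{path} is a continuous function from an interval $[0,\ell]$ to $\R^d$ that vanishes at $0$, and $|\cdot|_\infty$ is its supremum norm. Partial sums are identified with their polygonal lines, and $B$ is a standard Brownian motion on the interval at hand. For random paths put
\[
\W_u(Y,Y')=\inf\big\|\,|Y-Y'|_\infty\big\|_u\,,
\]
the infimum being over all couplings. We write $Y^{\oplus K}$ for the path obtained by putting end to end the increments of $K$ independent copies of $Y$. The notations $X_{k,x}$, $S_{k,x}$, $\P_x$ and $\E_x$ refer to the chain started at $x$, and $\F_k$ is generated by the starting points and the innovations up to time $k$.

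\medskip
\noindent{\it Two preliminary results.} The first one says that the coupling errors of independent pieces need not accumulate. It is proved in Section \ref{secconcat}.

\begin{Proposition}\label{concat}
Let $u\ge2$, and let $Y$ be a random path on $[0,\ell]$ with $\E Y_\ell=0$ and $\Cov(Y_\ell)=\ell I$. For every $K\ge1$,
\[
\W_u(Y^{\oplus K},B)\le C(u,d)\,K^{1/u}\,\W_{2u}(Y,B).
\]
\end{Proposition}

\begin{Proposition}\label{uniform}
Consider random iterates as in \eqref{model}, with no stationarity assumption. Let $\Sigma\in\{0,I\}$, $b\ge1$ and $L\ge1$. Assume that, for all states $x,y$ and all $\ell\le L$,
\[
|X_{1,x}|\le b,\quad\sum_{k=1}^L\E|X_{k,x}-X_{k,y}|\le b,\quad|\E S_{\ell,x}|\le b,\quad\big|\Cov(S_{\ell,x})^{1/2}-\sqrt\ell\,\Sigma\big|\le b .
\]
Then, for all $u\ge2$, $\gamma>0$ and $x$, the path $S_{\cdot,x}$ on $[0,L]$ satisfies $\W_u(S_{\cdot,x},\Sigma B)\le C(u,\gamma,d)L^\gamma b$.
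\end{Proposition}

\pf{Proof} Let $L_0=L$ if $\Sigma=0$, and $L_0=\min(L,\lceil4b^2\rceil)$ if $\Sigma=I$. There is $t\ll b$ such that $\|S_{\ell,x}\|_2\le t/2$ for all $x$ and $\ell\le L_0$. Stopping when $|S_{k,x}|$ first exceeds $2t$, we get
\[
\tfrac34\,\P\Big(\max_{k\le L_0}|S_{k,x}|>2t\Big)\le\P(|S_{L_0,x}|>t)\le\tfrac14 .
\]
By the strong Markov property, the maximum exceeds $i(2t+b)$ with probability at most $3^{-i}$. This proves the result on $[0,L_0]$, with the bound $C(u,d)b$.

Assume now that $\Sigma=I$ and $L_0<L$. Fix $x$, and let $w_u(\ell)$ be the distance $\W_u(S_{\cdot,x},B)$ on $[0,\ell]$. Let $L_0\le\ell\le L$, and let $S$ be the path on $[0,\ell]$. The matrix $\Gamma=(\Cov(S_\ell)/\ell)^{1/2}$ satisfies $|\Gamma-I|\le b/\sqrt\ell\le1/2$. So the path $Y_t=\Gamma^{-1}(S_t-t\,\E S_\ell/\ell)$ satisfies $\W_{2u}(Y,B)\ll w_{2u}(\ell)+b$. Applying Proposition \ref{concat} and undoing the normalization, we obtain
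\[
\W_u(S^{\oplus K},B)\ll K^{1/u}w_{2u}(\ell)+Kb .
\]
The path $S^{\oplus K}$ is obtained by sending the chain back to $x$ at each multiple of $\ell$. By Lemma \ref{garsia} of the Appendix, $\|\sum_{k\le\ell}|X_{k,x}-X_{k,y}|\|_u\le3ub$ for all $y$. Hence
\[
w_u(K\ell)\le C(u,d)\big(K^{1/u}w_{2u}(\ell)+Kb\big).
\]
By induction, $w_u(K^jL_0)\le C(u,j,d)K^{1+2/u}b$ for all $u\ge2$, up to the first $j$ such that $K^jL_0\ge L$. Take $K=\lceil L^{\gamma/2}\rceil$, so that this $j$ is at most $\lceil2/\gamma\rceil$. \fin

\noindent{\it Coupling estimates.} From now on $\E X_1=0$. For $M\in(0,\infty]$ put
\[
\xi_i^M(x)=\int\E\big(|X_{i,x}-X_{i,y}|\wedge2M\big)\nu(dy),\qquad a_\ell^M=\sum_{i=1}^\ell\xi_i^M,\qquad A_\ell^M=\max_{0\le k\le\ell}a_\ell^M(W_k).
\]
Norms of $\xi_i^M$ are taken with respect to $\nu$. We have $\xi_i^M\le\xi_i^\infty\wedge2M$ and $\|\xi_i^\infty\|_r\le\delta_r(i)$. By the triangle inequality, for all $x,y$,
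\begin{equation}\label{triangle}
\sum_{i=1}^\ell\E\big(|X_{i,x}-X_{i,y}|\wedge2M\big)\le a_\ell^M(x)+a_\ell^M(y).
\end{equation}
Lemma \ref{maximal} of the Appendix states that, for $1<u<\infty$,
\begin{equation}\label{max}
\|A_\ell^M\|_u\le C(u)\,\ell^{1/u}\sum_{i=1}^\ell i^{-1/u}\|\xi_i^M\|_u\,.
\end{equation}
If $\psi\ge0$ satisfies $|\psi(z)-\psi(z')|\le|z-z'|\wedge2M$, then $\E(\psi(X_{k+i})|\F_k)\le\E\psi(X_1)+\xi_i^M(W_k)$. So Lemma \ref{garsia} gives
\begin{equation}\label{psi}
\Big\|\sum_{i=1}^\ell\psi(X_i)\Big\|_u\ll\ell\,\E\psi(X_1)+\ell^{1/u}\|\psi(X_1)\|_u+\|A_\ell^M\|_u\,.
\end{equation}

We also use the inequality $\||T|-|T'|\|_{HS}\le\sqrt2\|T-T'\|_{HS}$ of Araki and Yamagami \cite{AY}, in which $|T|=(T^*T)^{1/2}$ and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. Applied to the operators $v\mapsto\langle v,U-\E U\rangle$ and $v\mapsto\langle v,V-\E V\rangle$, it gives, for random vectors $U$ and $V$,
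\begin{equation}\label{AY}
\big|\Cov(U)^{1/2}-\Cov(V)^{1/2}\big|\le\sqrt2\,\|U-V\|_2 .
\end{equation}

\begin{Lemma}\label{cov}
Assume that $X_1\in\LL^p$ and $\delta_p(n)\ll n^{-q}$, with $1/2<q<1$ and $q\ne1-1/p$. Put $\theta=\max(1/p,1-q)$. Then $\Sigma$ exists, and
\[
\|A_\ell^\infty\|_p\ll\ell^\theta,\qquad\big|\Cov(S_\ell)^{1/2}-\sqrt\ell\,\Sigma^{1/2}\big|\ll\ell^\theta .
\]
If $q>1-1/p$, the last bound holds with some exponent $\theta'<1/p$.
\end{Lemma}

\pf{Proof} The first bound follows from \eqref{max}. Put $D_\ell=\sum_{i\le\ell}|X_i-X_i^*|$. By \eqref{triangle} and Lemma \ref{garsia}, $\|D_\ell\|_p\ll\ell^\theta$. Since $\|D_\ell\|_1\ll\ell^{1-q}$, interpolation gives $\|D_\ell\|_2\ll\ell^{\theta'}$, where $\theta'\le\theta<1/2$, and $\theta'<1/p$ if $q>1-1/p$.

Let $R_\ell=(\Cov(S_\ell)/\ell)^{1/2}$. Restarting the chain from an independent point of law $\nu$ at each multiple of $\ell$ and using \eqref{AY}, we get
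\[
|R_{K\ell}-R_\ell|\ll\sqrt K\,\ell^{\theta'-1/2}.
\]
The case $K=2$ shows that $R_{2^j\ell}$ converges as $j\to\infty$, to a limit within $O(\ell^{\theta'-1/2})$ of $R_\ell$. Comparing $R_{\ell2^j}$ with $R_{2^j}$ shows that this limit does not depend on $\ell$. \fin

\noindent{\it Choice of the parameters.} After decreasing $r$ and $q$ if necessary, we are in one of two cases:
\[
\text{(I)}\ \ p<r\le p+2,\ \ q(r)<q<1-1/p;\qquad\qquad\text{(II)}\ \ r=p,\ \ 1-1/p<q<1 .
\]
In both cases $\theta<2/(p+2)$. We shall only need to treat $\Sigma=I$, in either case, and $\Sigma=0$, in case (II).

We fix $c>0$, small in terms of $p,q,r$. We then fix $\kappa\in(0,c/(4p))$, small in terms of $p,q,r,c$. Each of them has to meet finitely many upper bounds, which appear below. For a large $n=2^k$, put
\[
M=n^{(1-c/4)/p},\qquad b=n^{1/p-\kappa},\qquad
\ell_0=\begin{cases}\lceil n^{2/p+c}\rceil&\text{if }\Sigma=I,\\ \lfloor n^{1-c}\rfloor&\text{if }\Sigma=0.\end{cases}
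\]
Let $\varphi$ be the projection onto the closed ball of radius $M$. Put $g(z)=|z-\varphi(z)|=(|z|-M)_+$.

\begin{Lemma}\label{rare}
For all $\ell\ge\ell_0$,
\begin{equation}\label{rare1}
\frac n\ell\,\P(A_\ell^M>b)\ll n^{-\kappa}\frac{\ell}{\ell_0}\,.
\end{equation}
Moreover, one can choose $\lambda=\lambda(n)\in[n^{1/p-\kappa/2},n^{1/p})$ with $\lambda=o(n^{1/p})$ such that
\begin{equation}\label{rare2}
\pi_n:=\frac n{\ell_0}\,\P\Big(\sum_{i=1}^{2\ell_0}g(X_i)>\lambda\Big)\quad\text{is summable over }n=2^k .
\end{equation}
\end{Lemma}

\pf{Proof} In case (I), put $u=r$ and $\beta=r(1-q)-1$. Then $0<\beta<(r-p)/2\le1$. By \eqref{max}, $\|A_\ell^\infty\|_u^u\ll\ell^{1+\beta}$. Since $1-r/p+2\beta/p<0$, for small $c$ we get
\begin{equation}\label{caseI}
\frac n\ell\,n^{-u/p}\|A_\ell^\infty\|_u^u\ll n^{1-r/p}\ell_0^\beta\,\frac\ell{\ell_0}\ll n^{-c}\frac\ell{\ell_0}\qquad(\ell\ge\ell_0).
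\end{equation}
Markov's inequality gives \eqref{rare1} for small $\kappa$.

In case (II), choose $u\in(p,1+qp)$, so that $\sum_ii^{-1/u}\delta_p(i)^{p/u}<\infty$. We have $\|\xi_i^M\|_u^u\le(2M)^{u-p}\delta_p(i)^p$. By \eqref{max}, the left side of \eqref{rare1} is
\[
\ll nM^{u-p}b^{-u}=n^{\kappa u-c(u-p)/(4p)},
\]
which is at most $n^{-\kappa}$ for small $\kappa$.

We turn to \eqref{rare2}. Put $\Lambda=n^{1/p}$, $\psi=g\wedge\Lambda$ and $\ell=2\ell_0$. For $\eta\in(0,1)$, the inequality $\sum g(X_i)>\eta\Lambda$ implies $\sum\psi(X_i)>\eta\Lambda$. Hence, by \eqref{psi} with $\Lambda$ in place of $M$, the choice $\lambda=\eta\Lambda$ gives
\[
\eta^u\pi_n\ll\frac n\ell\Big(\frac{\ell M^{1-p}}\Lambda\Big)^u+n^{1-u/p}\,\E(|X_1|\wedge\Lambda)^u+\frac n\ell\,n^{-u/p}\|A_\ell^\Lambda\|_u^u\,.
\]
We check that the three terms are summable over $n=2^k$. The first is at most $(\ell/n)^{u-1}n^{cu/4}\ll n^{-c/2}$, because $\ell\ll n^{1-c}$. The second is summable because, for $z\ge0$,
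\begin{equation}\label{fubini}
\sum_{n=2^k}n^{1-u/p}(z\wedge2n^{1/p})^u\ll z^p .
\end{equation}
In case (I), the third term is summable by \eqref{caseI}. In case (II), by \eqref{max}, its $u$th root is
\[
\ll\sum_ii^{-1/u}\,n^{1/u-1/p}\,\|\xi_i^\infty\wedge2n^{1/p}\|_u\,.
\]
By Minkowski's inequality and \eqref{fubini}, the sum of the $u$th powers is $\ll(\sum_ii^{-1/u}\delta_p(i)^{p/u})^u<\infty$. It remains to let $\eta$ tend to $0$ slowly enough. \fin

\noindent{\it The restarted chain.} Call an integer $L$ \emph{admissible} if $L\le n^{1-c}$ and $L^\theta\le n^{1/p-2\kappa}$. For such an $L$, let
\[
\G_L=\{x:\ a_L^M(x)\le b\}.
\]
By Lemma \ref{cov}, $\|A_L^M\|_p=o(b)$. So, for large $n$, we have $\P(A_L^M>b)\le1/4$ and $\nu(\G_L)\ge3/4$.

Enlarge the innovations by independent variables $\zeta_k$ of law $\nu(\cdot\,|\,\G_L)$. Define a chain on $\G_L$ by $\widehat W_k=F(\varepsilon_k,\widehat W_{k-1})$ if this point is in $\G_L$, and by $\widehat W_k=\zeta_k$ otherwise. In the second case we say that the chain is \emph{restarted} at time $k$. Put $\widehat X_k=\varphi(h(\varepsilon_k,\widehat W_{k-1}))$, and let $\widehat S$ be the path of the partial sums.

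\begin{Lemma}\label{restart}
Let $L$ be admissible and $x\in\G_L$. The path $\widehat S_{\cdot,x}$ on $[0,L]$ can be coupled with $B$ so that $\P(|\widehat S_{\cdot,x}-\Sigma B|_\infty>\lambda)\ll n^{-2}$, uniformly in $x$ and $L$.
\end{Lemma}

\pf{Proof} We check the assumptions of Proposition \ref{uniform}, with a constant multiple of $b$ in place of $b$. First, $|\widehat X_k|\le M\le b$. Let $R$ be the number of restarts up to time $L$. After a restart, another one occurs within $L$ steps with probability at most $\P(A_L^M>b)/\nu(\G_L)\le1/3$. Hence $\P_x(R>i)\le3^{-i}$.

Let $W'$ be either a second restarted chain or the stationary chain $W$, driven by the same innovations as $\widehat W$. Put $X_i'=\varphi(h(\varepsilon_i,W'_{i-1}))$. Let $\mathcal T_k$ consist of $k$ and of the times in $(k,L)$ at which one of the two chains is restarted. Between these times both chains follow the original dynamics. Applying \eqref{triangle} at each of them, we get
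\begin{equation}\label{restartbound}
\E\Big(\sum_{k<i\le L}|\widehat X_i-X_i'|\,\Big|\,\F_k\Big)\le\E\Big(\sum_{t\in\mathcal T_k}\big(a_L^M(\widehat W_t)+a_L^M(W_t')\big)\,\Big|\,\F_k\Big).
\end{equation}
For two restarted chains and $k=0$, the right side is $\ll b$. This is the second assumption.

For $W'=W$, the right side of \eqref{restartbound} is at most $\E((1+R)(b+A_L^M)\,|\,\F_k)$. So Lemma \ref{garsia} and H\"older's inequality give $\|\sum_{i\le L}|\widehat X_i-\varphi(X_i)|\|_2\ll b$. By \eqref{psi} with $\infty$ in place of $M$,
\[
\Big\|\sum_{i\le L}g(X_i)\Big\|_p\ll LM^{1-p}+L^\theta\ll n^{1/p-3c/4}+b\ll b .
\]
Thus $\|\widehat S_{\ell,x}-S_\ell\|_2\ll b$ for $\ell\le L$. The last two assumptions follow from this bound, \eqref{AY} and Lemma \ref{cov}.

Proposition \ref{uniform} now gives $\W_u(\widehat S_{\cdot,x},\Sigma B)\ll n^{\kappa/4}b\le n^{-\kappa/4}\lambda$. Apply Markov's inequality with $u=8/\kappa$. \fin

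\subsection{Proof of Theorem \ref{th1}}

After a linear change of coordinates, $\Sigma=I$. Let $\Ent(Y|V)$ denote the relative entropy of the law of $Y$ with respect to that of $V$. We say that a random path $Y$, or its law, belongs to $\A(\lambda,\alpha,H)$ if $Y$ can be coupled with a path $Y'$ such that
\[
\P(|Y-Y'|_\infty>\lambda)\le\alpha\qquad\text{and}\qquad\Ent(Y'|B)\le H .
\]
Lemmas \ref{glue} and \ref{transfer} of the Appendix give the two rules that we need for these classes. The measurable choice of conditional couplings is explained there too.

\medskip
\noindent{\it Step 1: scales and marks.} Put $K=\lceil n^{c/8}\rceil$ and $\ell_j=K^j\ell_0$. Let $J$ be the least integer such that $\ell_J^2\ge n\ell_0$. Then $J\le\lceil4/c\rceil$, and $\ell_J\le n^{1/2+1/p+c}$ for large $n$. Since $\theta<2/(p+2)$, we have $\theta(1/2+1/p)<1/p$. Hence $\ell_0,\dots,\ell_J$ are admissible if $c$ and $\kappa$ are small.

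Run the original chain from $x$ on $[0,\ell]$. We mark an integer time $t\in[0,\ell]$ as follows:
\begin{itemize}
\item $t$ is \emph{$0$-marked} if $W_t\notin\G_{\ell_0}$, or if $\sum_{(t-\ell_0)_+<i\le t}g(X_i)>\lambda$;
\item for $1\le j\le J$, $t$ is \emph{$j$-marked} if $W_t\notin\G_{\ell_j}$, or if $t\ge1$ and $|X_t|>M$.
\end{itemize}
Let $N_j$ be the least number of closed intervals of length $\ell_j$ that cover the $j$-marked times. Put
\[
H_j=H_j(x,\ell)=K^2\lambda^2\sum_{i=1}^j\frac{\E_xN_i}{\ell_i}\,,\qquad H_0=0 .
\]
If a portion of the trajectory is viewed as a chain in its own right, then its marked times are also marked for the whole trajectory.

We prove by induction on $j\le J$ that, for all $x$ and all $\ell\le\ell_j$, the path $S_{\cdot,x}$ on $[0,\ell]$ belongs to
\begin{equation}\label{claim}
\A\Big(C\lambda,\ C\big(\E_xN_0+H_j+K^jn^{-2}\big),\ CH_j\Big).
\end{equation}
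The constant $C$ may depend on $j$, but not on $n$, $x$ or $\ell$. Since $J$ is bounded, this is harmless.

Let $j=0$. If $x\notin\G_{\ell_0}$, then $N_0\ge1$ and there is nothing to prove. Otherwise, consider the restarted chain with $L=\ell_0$. On the event $\{N_0=0\}$ there is no restart, and $|S_{\cdot,x}-\widehat S_{\cdot,x}|_\infty\le\lambda$. So \eqref{claim} follows from Lemma \ref{restart}.

\medskip
\noindent{\it Step 2: gluing blocks of length $\ell_j$.} Assume \eqref{claim} at level $j$. Let $\ell\ge1$ be any integer, and put $m=\lceil\ell/\ell_j\rceil$. Cut $[0,\ell]$ into $m$ blocks of length $\ell_j$, the last one possibly shorter. For $i\le j$, an interval of length $\ell_i$ meets at most three blocks. So the covering numbers of level $i$ of the blocks add up to at most $3N_i$. By the Markov property and Lemma \ref{glue}, the path $S_{\cdot,x}$ on $[0,\ell]$ belongs to
\begin{equation}\label{star}
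\A\Big(C\lambda,\ C\big(\E_xN_0+H_j+mK^jn^{-2}\big),\ C\big(H_j+m\lambda^2/\ell_j\big)\Big).
\end{equation}

\noindent{\it Step 3: from $j$ to $j+1$.} The point of this step is that the entropy $m\lambda^2/\ell_j$ has to be paid only if a $(j+1)$-marked time occurs.

Let $j<J$ and $\ell\le\ell_{j+1}$. Let $\tau$ be the first $(j+1)$-marked time, with $\tau=\ell$ if there is none. Let $V$ be the path that follows the partial sums of the $\varphi(X_i)$ on $[0,\tau]$, and has independent Brownian increments on $[\tau,\ell]$. We claim that $V$ can be coupled with $B$ so that
\begin{equation}\label{VB}
\P(|V-B|_\infty>2\lambda)\ll n^{-2}.
\end{equation}
If $x\notin\G_{\ell_{j+1}}$, then $\tau=0$ and $V$ is a Brownian motion. Otherwise, consider the restarted chain with $L=\ell_{j+1}$. Its path $\widehat S$ agrees with $V$ on $[0,\tau]$, and $\widehat W_\tau\in\G_L$. Apply Lemma \ref{restart} from the state $\widehat W_\tau$, conditionally on $\F_\tau$. This couples $\widehat S$ with $V$ within $\lambda$, outside an event of probability $\ll n^{-2}$. Applied from $x$, the same lemma couples $\widehat S$ with $B$ in the same way. Composing the two couplings gives \eqref{VB}.

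We return to the original chain. On $\{\tau<\ell\}$, conditionally on $\F_\tau$, apply \eqref{star} to the path after $\tau$. Here $m\le K$. Let $Y'$ follow the partial sums of the $\varphi(X_i)$ on $[0,\tau]$, and then the increments of the approximating path given by \eqref{star}. The paths $Y'$ and $V$ differ only in the conditional law of their increments after $\tau$. So the chain rule and the convexity of the entropy give
\[
\Ent(Y'|V)\ll H_j+\P_x(\tau<\ell)\,\frac{K\lambda^2}{\ell_j}\le H_j+\frac{K^2\lambda^2}{\ell_{j+1}}\,\E_xN_{j+1}=H_{j+1}.
\]
On $[0,\tau]$ only the last summand can be truncated, and $g(X_\tau)\le\lambda$ unless $N_0\ge1$. Therefore
\[
\P(|S_{\cdot,x}-Y'|_\infty>C\lambda)\ll\E_xN_0+H_j+K^{j+1}n^{-2}.
\]
By \eqref{VB} and Lemma \ref{transfer}, \eqref{claim} holds at level $j+1$.

\medskip
\noindent{\it Step 4: conclusion.} Apply \eqref{star} with $j=J$ and $\ell=n$. We have $mK^Jn^{-2}\ll n^{-1}$ and
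\[
m\lambda^2/\ell_J\ll n\lambda^2/\ell_J^2\le\lambda^2/\ell_0\le n^{-c}.
\]
Now integrate over $x$ with respect to $\nu$. Cover $[0,n]$ by a grid of intervals of length $\ell_i$, and use stationarity and Lemma \ref{rare}. This gives
\[
\E N_0\ll n^{-\kappa}+\pi_n,\qquad\E N_i\ll\frac{\ell_i}{\ell_0}+n\P(|X_1|>M)\ll\frac{\ell_i}{\ell_0}+n^{c/4}\quad(1\le i\le J).
\]
Hence $\int H_J(x,n)\,\nu(dx)\ll K^2n^{c/4}\lambda^2/\ell_0\ll n^{-c/2}$. By Pinsker's inequality, a path with entropy at most $H$ can be made equal to a Brownian motion with probability at least $1-\sqrt H$. So, for each $x$, the path $S_{\cdot,x}$ on $[0,n]$ can be coupled with $B$ in such a way that
\begin{equation}\label{final}
\int\P(|S_{\cdot,x}-B|_\infty>C\lambda)\,\nu(dx)\ll n^{-\kappa}+\pi_n+n^{-c/4}.
\end{equation}
The right side is summable over $n=2^k$.

For each large $k$, use this coupling on $[2^k,2^{k+1}]$, conditionally on the past, with $x=W_{2^k}$. The resulting Brownian piece is independent of $\F_{2^k}$ and of the earlier pieces. After an independent initial piece, these pieces therefore form a Brownian motion $B$. By \eqref{final} and the Borel--Cantelli lemma, almost surely the error on the $k$th piece is at most $C\lambda(2^k)=o(2^{k/p})$ for all large $k$. Summing these errors gives \eqref{SA}. \fin

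\subsection{Proof of Theorem \ref{th2}}

Project $X_n$ orthogonally on the range and on the kernel of $\Sigma$. Both projections satisfy the assumptions, and Theorem \ref{th1} applies to the first one. So it is enough to show that $S_n=o(n^{1/p})$ a.s.\ when $\Sigma=0$.

We are in case (II), so $\theta=1/p$ and $\ell_0=\lfloor n^{1-c}\rfloor$ is admissible. On $\{A_{\ell_0}^M\le b\}$, the chain stays in $\G_{\ell_0}$ up to time $\ell_0$. Hence, by Lemma \ref{restart},
\[
\P\Big(\max_{i\le\ell_0}|S_i|>2\lambda\Big)\ll\P(A_{\ell_0}^M>b)+\P\Big(\sum_{i\le\ell_0}g(X_i)>\lambda\Big)+n^{-2}.
\]
By Lemma \ref{cov}, $\|S_i\|_2\ll n^{\theta'}$ for $i\le n$, with $\theta'<1/p$. Apply Chebyshev's inequality at the multiples of $\ell_0$, and the last display between them. With Lemma \ref{rare}, this gives
\[
\P\Big(\max_{i\le n}|S_i|>3\lambda\Big)\ll n^{c+\kappa+2\theta'-2/p}+n^{-\kappa}+\pi_n+n^{-1}.
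\]
For small $c$, the right side is summable over $n=2^k$. The Borel--Cantelli lemma ends the proof. \fin

\section{Appendix}

\subsection{Some technical lemmas}

The first lemma is the classical inequality of Garsia and Neveu.

\begin{Lemma}\label{garsia}
Let $Y_1,\dots,Y_\ell\ge0$ be adapted to $(\F_k)$. Let $Z\ge0$ satisfy $\E(\sum_{i>k}Y_i|\F_k)\le\E(Z|\F_k)$ for all $k$. Then $\|\sum_iY_i\|_u\le u\|Z+\max_iY_i\|_u$ for $1<u<\infty$.
\end{Lemma}

\pf{Proof} Let $U=\sum_iY_i$. Stopping when the partial sums first exceed $t$ gives $\E(U-t)_+\le\E((Z+\max_iY_i){\bf1}_{U>t})$. Integrate against $u(u-1)t^{u-2}dt$ and apply H\"older's inequality. \fin

\begin{Lemma}\label{maximal}
Inequality \eqref{max} holds for all $M\in(0,\infty]$, $\ell\ge1$ and $1<u<\infty$.
\end{Lemma}

\pf{Proof} We drop $M$ from the notation. Run two chains from $x$ and $y$ for $t$ steps, use the triangle inequality, and integrate in $y$. Since $\nu$ is stationary, this gives
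\[
\xi_{i+t}(x)\le\E_x\xi_i(W_t)+\nu(\xi_i).
\]
Let $m\le\ell/2$ be a power of $2$, and put $f_m=\sum_{m\le i<4m,\,i\le\ell}\xi_i$. For $0\le k<m$, the choice $t=m-k$ yields
\[
\sum_{2m\le i<4m,\ i\le\ell}\xi_i(W_k)\le\E(f_m(W_m)|\F_k)+\nu(f_m).
\]
By Doob's inequality, the maximum of the left side over $0\le k<m$ has $\LL^u$-norm $\ll\|f_m\|_u$. By stationarity, its maximum over $0\le k\le\ell$ has norm $\ll(\ell/m)^{1/u}\|f_m\|_u$. Sum over $m$, and add the bound $(\ell+1)^{1/u}\|\xi_1\|_u$ for the term $i=1$. \fin

We often choose a coupling as a function of a conditional law. The couplings that witness membership in $\A(\lambda,\alpha,H)$ form a Borel relation between Polish spaces, since the entropy is lower semicontinuous. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} then gives a universally measurable choice, which agrees almost surely with a Borel one. The chosen coupling is realized by disintegration, with a new independent uniform variable. The same applies to optimal couplings for $\W_u$.

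We shall also use the entropy inequality
\begin{equation}\label{DV}
\E\phi(Y)\le\Ent(Y|V)+\log\E\exp\phi(V).
\end{equation}

\begin{Lemma}\label{glue}
Let a path $Y$ be cut into $m$ consecutive pieces $Y^1,\dots,Y^m$ of length $\ell$, the last one possibly shorter, adapted to a filtration $(\mathcal H_k)$. Assume that the conditional law of $Y^k$ given $\mathcal H_{k-1}$ belongs to $\A(\lambda,\alpha_k,H_k)$, where $\alpha_k$ and $H_k$ are $\mathcal H_{k-1}$-measurable. Then
\[
Y\in\A\Big(2\lambda,\ \sum_k\E\alpha_k,\ 2\sum_k\E H_k+m\lambda^2/\ell\Big).
\]
\end{Lemma}

\pf{Proof} Draw the approximating pieces $U^k$ one after the other, and add to $\mathcal H_k$ the auxiliary variables used for $U^1,\dots,U^k$. Let $e_k$ be the terminal value of $Y^k-U^k$ if its norm is at most $\lambda$, and $e_k=0$ otherwise. Put $e_0=0$. Let $Y'$ be the concatenation of the pieces $t\mapsto U^k_t+te_{k-1}/\ell$.

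If $|Y^k-U^k|_\infty\le\lambda$ for all $k$, then at time $t$ of the $k$th piece
\[
Y-Y'=(1-t/\ell)e_{k-1}+Y_t^k-U_t^k,
\]
which has norm at most $2\lambda$.

To bound the entropy, let $U$ be a path of length $s\le\ell$, and let $v\in\R^d$. By the Cameron--Martin formula and \eqref{DV},
\[
\Ent\big((U_t+tv)_t\,\big|\,B\big)=\Ent(U|B)+\E\langle v,U_s\rangle+s|v|^2/2\le2\Ent(U|B)+s|v|^2 .
\]
Apply this conditionally on $\mathcal H_{k-1}$, with $v=e_{k-1}/\ell$. The $k$th piece of $Y'$ then has conditional entropy at most $2H_k+\lambda^2/\ell$. We conclude by the chain rule and convexity. \fin

\begin{Lemma}\label{transfer}
Assume that $\P(|Y-Y'|_\infty>\lambda)\le\alpha$ and $\Ent(Y'|V)\le H$. Assume also that $V$ can be coupled with $B$ so that $\P(|V-B|_\infty>\lambda')\le\alpha'$. Then $Y\in\A(\lambda+\lambda',\alpha+H+2\alpha',H)$.
\end{Lemma}

\pf{Proof} Draw $Y''$ from $Y'$ by means of the conditional law of $B$ given $V$. The pair $(Y',Y'')$ has entropy at most $H$ with respect to $(V,B)$. Hence $\Ent(Y''|B)\le H$. By \eqref{DV} applied to an indicator function,
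\[
\P(|Y'-Y''|_\infty>\lambda')\le H+\log(1+2\alpha')\le H+2\alpha' .
\]
So $Y''$ has the required properties. \fin

\subsection{Proof of Proposition \ref{concat}}\label{secconcat}

In this section, constants depend only on $u\ge2$ and $d$. We use the following consequence of the superposition principle \cite[Theorem 8.2.1]{AGS}. Let $(\mu_t)_{0\le t\le1}$ be a weakly continuous curve of probability measures on a finite-dimensional normed space. Assume that $\frac d{dt}\int\phi\,d\mu_t=\int\langle\nabla\phi,v_t\rangle d\mu_t$ for smooth compactly supported $\phi$, and that $\iint|v_t|^a\,d\mu_t\,dt<\infty$ for some $a>1$. Then the $\mu_t$ are the marginals of a random integral curve of $v$, so that
\begin{equation}\label{flow}
\W_u(\mu_0,\mu_1)\le\int_0^1\|v_t\|_{\LL^u(\mu_t)}\,dt .
\end{equation}

\begin{Lemma}\label{clt}
Let $(G_i,e_i)$ be iid, with $G_i$ standard Gaussian in $\R^d$ and $G_i+e_i$ centered with covariance $I$. Let $Z$ be an independent standard Gaussian vector. Then
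\[
\W_u\Big(\sum_{i=1}^m(G_i+e_i)+\sqrt{m/2}\,Z,\ \mathcal N\big(0,\tfrac{3m}2I\big)\Big)\ll m^{1/u}\|e_1\|_u\,.
\]
\end{Lemma}

\pf{Proof} For $t\in[0,1]$ put $T_i=G_i+te_i$ and $P_t=\E(e_1T_1^\top)$. Then $\frac d{dt}\Cov(T_1)=P_t+P_t^\top$, and $\Cov(T_1)\le I$ by convexity. Let $Q_t$ solve $Q_t'=-P_t(Q_t^\top)^{-1}$, with $Q_0=I/\sqrt2$. Differentiation shows that
\[
Q_tQ_t^\top=\tfrac32I-\Cov(T_1),
\]
which lies between $\frac12I$ and $\frac32I$. So the solution exists on $[0,1]$. The laws of $U_t=\sum_iT_i+\sqrt m\,Q_tZ$ join the two laws of the statement. Their velocity field is given by
\[
v_t(U_t)=\E\Big(\sum_ie_i+\sqrt m\,Q_t'Z\,\Big|\,U_t\Big).
\]
Fix $t$, and let $(\bar T_i,\bar e_i)$ be independent copies of $(T_i,e_i)$. Put
\[
f_i=\bar e_i-e_i,\qquad w_i=m^{-1/2}Q_t^{-1}(\bar T_i-T_i),\qquad L_i=\exp\big(\langle w_i,Z\rangle-|w_i|^2/2\big).
\]
Exchanging the $i$th pair with its copy changes the signs of $f_i$ and $w_i$. It acts on $U_t$ like the shift of $Z$ by $w_i$. Hence $\E(f_i(1+L_i){\bf1}_{|w_i|\le1}|U_t)=0$. Since $\E(\bar e_i|U_t)=0$, it follows that
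\[
\E(e_i|U_t)=\E(R_i|U_t),\qquad\text{where}\quad R_i=\tfrac12f_i(L_i-1){\bf1}_{|w_i|\le1}-f_i{\bf1}_{|w_i|>1}.
\]
By the choice of $Q_t$, we have $m\E(\frac12f_1\langle w_1,Z\rangle|Z)=-\sqrt m\,Q_t'Z$. So $v_t(U_t)$ is the conditional expectation, given $U_t$, of
\begin{equation}\label{velocity}
\sum_{i=1}^m\big(R_i-\E(R_i|Z)\big)+m\,\E\big(R_1-\tfrac12f_1\langle w_1,Z\rangle\,\big|\,Z\big).
\end{equation}
By Taylor's formula,
\[
|R_1|\ll|f_1|\,(|w_1|\wedge1)\exp(2|Z|),\qquad\big|R_1-\tfrac12f_1\langle w_1,Z\rangle\big|\ll|f_1|\,(|w_1|^2\wedge|w_1|)\exp(2|Z|).
\]
Since $\E|w_1|^2\ll1/m$, H\"older's inequality gives
\[
\big\|\,|f_1|(|w_1|\wedge1)\big\|_2\ll\|e_1\|_u\,m^{1/u-1/2},\qquad\E\big(|f_1|(|w_1|^2\wedge|w_1|)\big)\ll\|e_1\|_u\,m^{1/u-1}.
\]
Apply Rosenthal's inequality, conditionally on $Z$, to the first term of \eqref{velocity}. We find that both terms have $\LL^u$-norm $\ll m^{1/u}\|e_1\|_u$. The result follows from \eqref{flow}. \fin

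The next lemma is a form of the inequality of \cite{Pe,Le}. We prove it with the Maurey--Pisier rotation.

\begin{Lemma}\label{density}
Let $\gamma$ be the law of the Brownian bridge on $[0,1]$, and let $f$ be a probability density with respect to $\gamma$. Then $\W_u(f\gamma,\gamma)\ll\|f-1\|_{\LL^{2u}(\gamma)}$.
\end{Lemma}

\pf{Proof} Conditional expectations contract $\|f-1\|_{2u}$, and $\W_u$ is lower semicontinuous. So it is enough to treat polygonal interpolations along a finite grid, with a constant that does not depend on the grid.

Let $\beta,\beta'$ be independent with law $\gamma$. Both $\beta_s=\beta\cos s+\beta'\sin s$ and its derivative $\dot\beta_s$ in $s$ have law $\gamma$. For a test function $\phi$,
\[
\int\phi\,(f-1)\,d\gamma=\E\big((f(\beta)-1)(\phi(\beta)-\phi(\beta'))\big)=\int\langle\nabla\phi,V\rangle\,d\gamma,
\]
where $V(y)=-\int_0^{\pi/2}\E((f(\beta)-1)\dot\beta_s\,|\,\beta_s=y)\,ds$. By the Cauchy--Schwarz inequality, $\||V|_\infty\|_u\ll\|f-1\|_{2u}$. The curve $\mu_t=(1-t+tf)\gamma$ has velocity $V/(1-t+tf)$. For $a\ge1$, the $\LL^a(\mu_t)$-norm of this velocity is at most $(1-t)^{1/a-1}\||V|_\infty\|_a$. The case $a=3/2$ allows us to apply \eqref{flow}, and the case $a=u$ gives the result. \fin

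\begin{Lemma}\label{decouple}
Let $B$ be a Brownian motion on $[0,\ell]$, with bridge $\beta^0_t=B_t-tB_\ell/\ell$. Let $e$ be a random vector such that the increments of $B$ on $[3\ell/4,\ell]$ are independent of $(e,(B_t)_{t\le3\ell/4})$. On an extension of the space, there is a Brownian bridge $\beta$, independent of $T=B_\ell+e$, such that $\||\beta-\beta^0|_\infty\|_u\ll\|e\|_{2u}$.
\end{Lemma}

\pf{Proof} By scaling we take $\ell=1$. The path $\widetilde B_t=B_t+(4t-3)_+e$ ends at $T$, and its bridge $\widetilde\beta$ satisfies $|\widetilde\beta-\beta^0|_\infty\le|e|$. By the Cameron--Martin formula, the measure $\P(\widetilde B\in\cdot\,,|e|\le1)$ has a density $f$ with respect to Wiener measure, given by
\[
f(B)=\E\big({\bf1}_{|e|\le1}\exp(4\langle e,B_1-B_{3/4}\rangle-2|e|^2)\,\big|\,B\big).
\]
In particular $\|f-1\|_{2u}\ll\|e\|_{2u}$.

Write Wiener measure as $\gamma\otimes\mathcal N$, where the first coordinate is the bridge and the second is the endpoint. Put $\bar f(z)=\int f(y,z)\gamma(dy)$ and $\Omega_0=\{|e|\le1,\ \bar f(T)\ge1/2\}$. Then
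\[
\P(\Omega_0^c)\le\P(|e|>1)+\mathcal N(\bar f<1/2)\ll\|e\|_{2u}^{2u}.
\]
On $\Omega_0^c$, let $\beta$ be a new independent bridge. By the Cauchy--Schwarz inequality,
\[
\E(|\beta-\beta^0|_\infty^u{\bf1}_{\Omega_0^c})\ll\|e\|_{2u}^u .
\]
Given $\Omega_0$ and $T=z$, the bridge $\widetilde\beta$ has density $f(\cdot,z)/\bar f(z)$ with respect to $\gamma$. Couple it optimally with a bridge $\beta$ of law $\gamma$. By Lemma \ref{density},
\[
\E(|\beta-\widetilde\beta|_\infty^u{\bf1}_{\Omega_0})\ll\int_{\bar f\ge1/2}\bar f(z)^{1-u}\|f(\cdot,z)-\bar f(z)\|^u_{\LL^{2u}(\gamma)}\,\mathcal N(dz)\ll\|f-1\|_{2u}^u .
\]
On both events, the conditional law of $\beta$ given $T$ is $\gamma$. \fin

\pf{Proof of Proposition \ref{concat}} By scaling and restriction, we may assume that $\ell=1$ and that $K$ is a power of $2$. Put $w=\W_{2u}(Y,B)$. Let $\widetilde Y$ be the path on $[0,2]$ made of $Y$ followed by an independent Brownian piece. We first show that
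\begin{equation}\label{padded}
\W_u(\widetilde Y^{\oplus K},B)\ll K^{1/u}w .
\end{equation}
Let $T_m$ be the terminal value of $\widetilde Y^{\oplus m}$. By Lemma \ref{clt}, with the exponent $2u$, we can realize it as
\begin{equation}\label{decomp}
T_m=G+e+Z,\qquad G\sim\mathcal N(0,\tfrac{3m}2I),\quad Z\sim\mathcal N(0,\tfrac m2I),\quad\|e\|_{2u}\ll m^{1/(2u)}w,
\end{equation}
where $Z$ is independent of $(G,e)$. Let $\Pi_m$ be the path on $[0,2m]$ obtained by adding an independent Brownian bridge to the segment from $0$ to $T_m$. By \eqref{decomp}, $\W_u(\Pi_K,B)\ll K^{1/(2u)}w$. We now build two couplings that preserve terminal values.

(i) \emph{$\widetilde Y$ and $\Pi_1$ can be coupled with the same terminal value, at an $\LL^u$ cost $\ll w$.} Couple $Y$ optimally with $B$ on $[0,1]$, and continue both with the same Brownian piece. Then apply Lemma \ref{decouple} with $e=Y_1-B_1$.

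(ii) \emph{$\Pi_m^{\oplus2}$ and $\Pi_{2m}$ can be coupled with the same terminal value, at an $\LL^u$ cost $\ll m^{1/(2u)}w$.} Take independent copies $T=G+e+Z$ and $T'=G'+e'+Z'$ of \eqref{decomp}. By adding independent bridges, realize $G,G',Z,Z'$, in this order, as consecutive increments of a Brownian motion on $[0,4m]$. The increments $Z$ and $Z'$ fill its last quarter, so Lemma \ref{decouple} applies with $e+e'$. It gives a bridge $\beta$ independent of $T+T'$.

The variable $G-G'+Z-Z'$ is a linear function, of norm at most $8$, of the bridge $\beta^0$. Let $\Delta$ be the same function of $\beta$. Then $\Delta$ has law $\mathcal N(0,4mI)$, is independent of $T+T'$, and satisfies $\|\Delta-(T-T')\|_u\ll m^{1/(2u)}w$. Consider the two polygonal lines on $[0,4m]$ that end at $T+T'$, with values $T$ and $(T+T'+\Delta)/2$ at time $2m$. Add to both the same pair of independent bridges of length $2m$. The resulting paths have the laws of $\Pi_m^{\oplus2}$ and $\Pi_{2m}$. This proves (ii).

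Since terminal values are preserved, the error for $k$ concatenated independent copies of one of these couplings is the maximum of the $k$ errors. Passing successively through $\Pi_1^{\oplus K},\Pi_2^{\oplus K/2},\dots,\Pi_K$, we obtain
\[
\W_u(\widetilde Y^{\oplus K},B)\ll\sum_{m=1,2,4,\dots,K}(K/m)^{1/u}m^{1/(2u)}w\ll K^{1/u}w,
\]
which is \eqref{padded}.

It remains to remove the Brownian pieces. In $Y^{\oplus2K}$, the even-numbered pieces, put end to end, form a copy of $Y^{\oplus K}$. Couple this copy optimally with a Brownian motion, independently of the odd-numbered pieces. Replace each even-numbered piece by the corresponding Brownian piece. The new path has the law of $\widetilde Y^{\oplus K}$, and the cost is $\W_u(Y^{\oplus K},B)$. By \eqref{padded},
\[
\W_u(Y^{\oplus2K},B)\le\W_u(Y^{\oplus K},B)+CK^{1/u}w .
\]
Summing over the powers of $2$ ends the proof. \fin

\begin{thebibliography}{99}

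\bibitem{AGS} Ambrosio, L., Gigli, N. and Savar\'e, G. {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.

\bibitem{AY} Araki, H. and Yamagami, S. An inequality for Hilbert--Schmidt norm. {\it Comm. Math. Phys.} {\bf 81} (1981), 89--96.

\bibitem{BLW} Berkes, I., Liu, W. and Wu, W. B. Koml\'os--Major--Tusn\'ady approximation under dependence. {\it Ann. Probab.} {\bf 42} (2014), 794--817.

\bibitem{Bo} Bonis, T. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. {\it Probab. Theory Related Fields} {\bf 178} (2020), 827--860.

\bibitem{CDM} Cuny, C., Dedecker, J. and Merlev\`ede, F. On the Koml\'os, Major and Tusn\'ady strong approximation for some classes of random iterates. {\it Stochastic Process. Appl.} {\bf 128} (2018), 1347--1385. arXiv:1706.08282.

\bibitem{CDM2} Cuny, C., Dedecker, J. and Merlev\`ede, F. An alternative to the coupling of Berkes--Liu--Wu for strong approximations. {\it Chaos Solitons Fractals} {\bf 106} (2018), 233--242. arXiv:1707.07957.

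\bibitem{GZ} G\"otze, F. and Zaitsev, A. Yu. Multidimensional Hungarian construction for vectors with almost Gaussian smooth distributions. arXiv:1402.1420.

\bibitem{Ke} Kechris, A. S. {\it Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KMT} Koml\'os, J., Major, P. and Tusn\'ady, G. An approximation of partial sums of independent RV's, and the sample DF. II. {\it Z. Wahrsch. Verw. Gebiete} {\bf 34} (1976), 33--58.

\bibitem{Le} Ledoux, M. On optimal matching of Gaussian samples. {\it Zap. Nauchn. Sem. POMI} {\bf 457} (2017), 226--264.

\bibitem{LW} Li, X. and Wu, W. B. Sharp dependence conditions for Koml\'os--Major--Tusn\'ady approximation of stationary processes. arXiv:2612.25775 (2026).

\bibitem{Ma} Major, P. The approximation of partial sums of independent RV's. {\it Z. Wahrsch. Verw. Gebiete} {\bf 35} (1976), 213--220.

\bibitem{Pe} Peyre, R. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. {\it ESAIM Control Optim. Calc. Var.} {\bf 24} (2018), 1489--1501.

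\end{thebibliography}

\end{document}
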